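\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Edge-ordered Ramsey numbers are finite: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balko and Vizer showed that for each graph $\mathfrak{G}$ with linearly ordered edges, some edge-ordered complete graph contains a monochromatic copy of $\mathfrak{G}$ in every $2$-coloring of its edges.
Earlier proofs rest on the Graham--Rothschild Theorem, structural Ramsey theory, regularity methods, or hypergraph containers.

We give a short proof that uses only Ramsey's theorem and the pigeonhole principle.
The host graph is explicit: its vertices are the nonempty subsets of a large finite set, and pairs of them are ordered by the size of their intersection.
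The same argument handles any number of colors, gives induced copies, and preserves a prescribed ordering of the vertices.
\end{abstract}

\section{Introduction}

A finite graph together with a linear ordering of its edges is called an \emph{edge-ordered graph}.
A \emph{copy} of an edge-ordered graph $\mathfrak{G}$ in an edge-ordered graph $\mathfrak{H}$ is the image of an injective map on vertices that sends edges to edges and preserves their order.
We write $\overline{R}_e(\mathfrak{G})$ for the least number of vertices of an edge-ordered complete graph that has a monochromatic copy of $\mathfrak{G}$ however its edges are colored with two colors.
This is the \emph{edge-ordered Ramsey number} of $\mathfrak{G}$.
The ordering of the host has to be fixed before the coloring is known, and it is not obvious that a suitable ordering exists.

These numbers were introduced by Balko and Vizer~\cite{bv}, who proved their finiteness with the Graham--Rothschild Theorem on parameter words~\cite{gr}.
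They also pointed out that finiteness follows from a general theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{hn} on Ramsey classes.

Two further proofs use random orderings and give good bounds.
With regular pairs and a counting lemma, Fox and Li~\cite{fl} obtained $\overline{R}_e(\mathfrak{G}) \leq 2^{O(n^2\log^2 n)}$ for graphs on $n$ vertices.
They also treated orderings with ties, using the cylinder regularity lemma.
Recently, Balko and Gli\v{s}i\'{c}~\cite{bg} applied hypergraph containers to get the bound $2^{O(n^4\log n)}$ for every fixed number of colors, together with bounds for hypergraphs.

Throughout, $[n]=\{1,\dots,n\}$, the family of $h$-element subsets of a set $S$ is denoted by $\binom{S}{h}$, and $ij$ abbreviates the pair $\{i,j\}$.

\section{Our results}

We give an elementary proof of the finiteness theorem of Balko and Vizer.

\begin{theorem}[{\cite[Theorem~1]{bv}}]
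\label{thm-finite}
Each edge-ordered graph $\mathfrak{G}$ satisfies $\overline{R}_e(\mathfrak{G})<\infty$.
\end{theorem}

One sequence of host graphs serves all $\mathfrak{G}$.
Let $G_N$ be the graph on the nonempty subsets of $[N]$ in which two distinct sets are adjacent if they intersect.
We order its vertices $X$ by increasing $\min X$ and its edges $\{X,Y\}$ by increasing $|X\cap Y|$, breaking ties arbitrarily in both cases.
The following statement gives Theorem~\ref{thm-finite} as well as its induced, vertex-ordered, multicolor strengthening~\cite[Theorem~8]{bv}.

\begin{theorem}
\label{thm-induced}
Let $k$ be a positive integer and let $F$ be a graph whose vertices and edges are both linearly ordered.
If $N$ is large enough, then every $k$-coloring of the edges of $G_N$ contains a monochromatic induced copy of $F$ that respects both orderings.
\end{theorem}

The idea is as follows.
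By Ramsey's theorem, we may assume that the color of an edge $\{X,Y\}$ depends only on how $X$ and $Y$ interleave.
We construct a family of sets in which the overlap of any two members can be adjusted without changing how any other two members interleave.
So the color of each pair depends only on its own overlap.
We then find one clique that has the same color for many constant overlaps, and give each edge of $F$ a different one of these overlaps.

Several ingredients come from earlier work.
The underlying graph of $G_N$ and its vertex-ordering are those used in~\cite{bv}, following Pr\"{o}mel~\cite{promel}, but there the edges are ordered by $\min(X\cap Y)$.
Making colors depend only on types is a standard use of Ramsey's theorem, which Ne\v{s}et\v{r}il and R\"{o}dl~\cite{nr75,nr78} applied to induced subgraphs; see~\cite{akrr} for types of pairs of sets.
Reducing to a coloring of a Ramsey clique of indices is in the spirit of their partite construction~\cite{nr81}.
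The pigeonhole step, over one monochromatic copy for each label, also appears in~\cite[proof of Lemma~4]{bg}.
Our contribution is the ordering by $|X\cap Y|$ together with Lemma~\ref{lem-sliding}, which makes parameter words, regularity, and containers unnecessary.

We aim at simplicity and do not compete with the estimates in~\cite{bg,fl} or with those for special classes in~\cite{bv}.
Both theorems are proved in Section~\ref{sec-proof}, and the size of the host is discussed in Section~\ref{sec-open}.

\section{Proof of Theorem~\ref{thm-finite}}
\label{sec-proof}

The only result that we use without proof is the following.

\begin{theorem}[Ramsey's theorem~\cite{ramsey}]
For all positive integers $h,s,k$ with $h\leq s$, there is a least integer $R_h(s;k)$ such that, for $N\geq R_h(s;k)$, every $k$-coloring of $\binom{[N]}{h}$ is constant on $\binom{W}{h}$ for some $s$-element set $W\subseteq[N]$.
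\end{theorem}

Let $X$ and $Y$ be finite sets of integers.
Go through $X\cup Y$ in increasing order, writing $\mathtt{1}$ for an element of $X\setminus Y$, $\mathtt{2}$ for an element of $Y\setminus X$, and $\mathtt{3}$ for an element of $X\cap Y$.
The resulting word is the \emph{type} of $(X,Y)$.
For example, $(\{2,5,6\},\{5,9\})$ has type $\mathtt{1312}$.
We first record the usual consequence of Ramsey's theorem for types.

\begin{lemma}
\label{lem-types}
Let $N\geq R_u(2u;k^{4^u})$.
For every $k$-coloring $\chi$ of the edges of $G_N$, there is a $u$-element set $M\subseteq[N]$ such that the color of an edge $\{X,Y\}$ with $X,Y\subseteq M$ is determined by the type of $(X,Y)$.
\end{lemma}

\begin{proof}
For $Z\in\binom{[N]}{u}$, the increasing bijection $[u]\to Z$ pulls $\chi$ back to a $k$-coloring $\chi_Z$ of the edges of $G_u$.
There are at most $k^{4^u}$ such colorings, so there is a $2u$-element set $W\subseteq [N]$ such that $\chi_Z$ is the same for all $Z\in\binom{W}{u}$.
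Let $M$ consist of the $u$ smallest elements of $W$.
Given an edge $\{X,Y\}$ with $X,Y\subseteq M$, extend $X\cup Y$ to a $u$-element set $Z$ by adding elements of $W\setminus M$.
Then $X\cup Y$ is an initial segment of $Z$.
Hence the type of $(X,Y)$ determines the positions of $X$ and $Y$ in $Z$, and so it determines the color of $\{X,Y\}$.
\end{proof}

Next, we construct the sets with adjustable overlaps.

\begin{lemma}
\label{lem-sliding}
Let $r\geq2$ and $p\geq1$, and let $M$ be a set of $2p\binom{r}{2}$ integers.
To every function $w\colon\binom{[r]}{2}\to\{0,\dots,p-1\}$ one can assign nonempty sets $X_1^w,\dots,X_r^w\subseteq M$ so that, for all $i<j$,
\begin{enumerate}
\item[(a)] $|X_i^w\cap X_j^w|=w(ij)$,
\item[(b)] $\min X_i^w<\min X_j^w$, and
\item[(c)] the type of $(X_i^w,X_j^w)$ depends only on $i$, $j$, and the value $w(ij)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $M$ into consecutive blocks $B_{12},B_{13},\dots,B_{1r},B_{23},\dots,B_{r-1,r}$ of size $2p$, one for each pair $i<j$, in lexicographic order.
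The block $B_{ij}$ is used only by $X_i^w$ and $X_j^w$.
Each of them takes $p$ consecutive elements of it, as follows:
\[
B_{ij}\colon\quad
\overbrace{\underbrace{\bullet\;\bullet\;\cdots\;\bullet\;\bullet}_{p-w(ij)}}^{X_i^w\text{ only}}\quad
\overbrace{\underbrace{\bullet\;\cdots\;\bullet}_{w(ij)}}^{\text{both}}\quad
\overbrace{\underbrace{\bullet\;\bullet\;\cdots\;\bullet\;\bullet}_{p-w(ij)}}^{X_j^w\text{ only}}\quad
\overbrace{\underbrace{\circ\;\cdots\;\circ}_{w(ij)}}^{\text{unused}}.
\]
No other block meets both sets, which gives~(a).
The set $X_1^w$ is the only one that contains the first element of $B_{12}$, and $\min X_j^w\in B_{1j}$ for $j\geq2$, which gives~(b).

For~(c), read the type of $(X_i^w,X_j^w)$ block by block.
The block $B_{ij}$ contributes the word $\mathtt{1}^{p-w(ij)}\mathtt{3}^{w(ij)}\mathtt{2}^{p-w(ij)}$, where exponents denote repetition.
Whatever $w$ is, every other block contributes $\mathtt{1}^p$ if its index contains $i$, contributes $\mathtt{2}^p$ if its index contains $j$, and contributes nothing otherwise.
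\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-induced}]
Let $F$ have $n$ vertices, and let $f_1,\dots,f_m$ be its edges in increasing order.
If $m=0$, the singletons $\{1\},\dots,\{n\}$ form the required copy, so assume $m\geq1$.
Put
\[
r=R_2(n;k),\qquad p=km\binom{r}{n}+1,\qquad u=2p\binom{r}{2},
\]
and let $N\geq R_u(2u;k^{4^u})$.
Given a $k$-coloring of the edges of $G_N$, take the set $M$ from Lemma~\ref{lem-types} and its subsets $X_i^w$ from Lemma~\ref{lem-sliding}.
We write $X_i^\ell$ for $X_i^w$ when $w$ is the constant function with value $\ell$.

For each $\ell\in[p-1]$, the sets $X_1^\ell,\dots,X_r^\ell$ form a copy of $K_r$ in $G_N$, by (a) and~(b).
By the choice of $r$, there are a set $I\in\binom{[r]}{n}$ and a color $c$ such that
\begin{equation}
\label{eq-clique}
\{X_i^\ell,X_j^\ell\}\text{ has color }c\text{ for all distinct }i,j\in I.
\end{equation}
There are $km\binom{r}{n}$ values of $\ell$ and only $k\binom{r}{n}$ pairs $(I,c)$.
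Thus one pair $(I,c)$ satisfies~\eqref{eq-clique} for $m$ values $\ell_1<\dots<\ell_m$.

Identify the vertices of $F$, in their given order, with the elements of $I$.
Define $w$ by $w(f_t)=\ell_t$ for $t\in[m]$ and $w(ij)=0$ for all other pairs.
By (a) and~(b), the sets $X_i^w$ with $i\in I$ induce a copy of $F$ in $G_N$ with the correct orderings of edges and vertices.
Finally, let $f_t=ij$ with $i<j$.
By~(c), the pair $(X_i^w,X_j^w)$ has the same type as $(X_i^{\ell_t},X_j^{\ell_t})$.
By the choice of $M$ and by~\eqref{eq-clique}, the edge $\{X_i^w,X_j^w\}$ therefore has color~$c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Order the vertices of $\mathfrak{G}$ in any way and take $N$ from Theorem~\ref{thm-induced} with $k=2$.
Add all missing edges to $G_N$, placing them first in the edge-ordering.
Every $2$-coloring of this complete graph restricts to a coloring of $G_N$, and so it contains a monochromatic copy of $\mathfrak{G}$.
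Hence $\overline{R}_e(\mathfrak{G})<2^N$.
\end{proof}

The color of the copy did not depend on different edges receiving different values $\ell_t$.
So the same proof covers the orderings with ties studied in~\cite{fl}, if edges of $G_N$ with equal intersection sizes are regarded as tied.

\section{Open problems}
\label{sec-open}

For fixed $k$, we have $r=2^{O(n)}$ and thus $u=2^{O(n^2)}$ in the proof above.
By the estimate of Erd\H{o}s and Rado~\cite{er} for $R_h(s;k)$, it suffices to take $N$ to be a tower of twos of height $2^{O(n^2)}$.
Random hosts are far smaller~\cite{bg,fl}, and we do not know how much of this loss is due to the graph $G_N$ and how much to our argument.

\begin{problem}
For $k=2$, does Theorem~\ref{thm-induced} hold with $N$ bounded by a tower function of fixed height in the number of vertices of $F$?
\end{problem}

As far as we know, the question of Balko and Vizer~\cite[Problem~12]{bv} whether $\overline{R}_e(\mathfrak{G})\leq2^{O(n)}$ for all edge-ordered graphs $\mathfrak{G}$ on $n$ vertices is still open.

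\end{document}
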